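\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\ptr}{/\!/}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the semi-classical Hessian formula\\ for parabolic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
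\maketitle

\begin{abstract}
On a manifold with a pole, X.-M. Li expressed the Hessian of the fundamental solution for $\frac12\Delta+\nabla h-V$ as an expectation over the semi-classical bridge, without differentiating the H\"older potential $V$. We give a short, self-contained proof. The potential is switched on at a positive time, so that no singular integral is differentiated, and a Caccioppoli inequality for local martingales takes the place of derivative flows. One hypothesis of the original theorem, an assumed second order differentiation formula, is no longer needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a connected complete Riemannian manifold of dimension $n\ge2$, let $h$ be a smooth function on $M$, and put $L=\frac12\Delta+\nabla h$. Given a bounded, locally H\"older continuous function $V$, we write $P_t^{h,V}$ for the semigroup generated by $L-V$ and $p_t^{h,V}$ for its kernel with respect to the Riemannian measure. The superscript $V$ is omitted when $V=0$.

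When $y_0$ is a pole, Elworthy and Truman \cite{ET81} represented the kernel with end point $y_0$ as an explicit Gaussian factor times an expectation over the semi-classical bridge. Li and Thompson \cite{LT16} did the same for its gradient. The main theorem of Li \cite[Theorem 8.6]{Li16} does so for its Hessian, and is the subject of this article. Probabilistic Hessian formulas for heat semigroups go back to \cite{EL94,Str00}. Local versions, with random cut-off processes, are in \cite{APT03,CCT22,CLW23}, and in \cite{Tho19} for potentials that are differentiated twice. For Li's theorem itself we know of no proof other than the original one, which is surveyed in \cite{Li18}.

That proof starts from an assumed differentiation formula, condition C1(c) of \cite{Li16}. The condition is verified there, under extra hypotheses on an isometric embedding, by differentiating a stochastic flow twice and filtering. Duhamel's formula is then differentiated twice under a singular integral, which gives a second order Feynman--Kac formula. Finally an approximate delta function is inserted and carried to the terminal time through a series of estimates for the bridge.

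Our proof rests on a single rule. There are finite measures $\mu_x$ on paths from $x$ to $y_0$, and explicit weights $H_s$, such that
\begin{equation}\label{rule}
\nabla d\,\mu_\cdot(F)=\mu_x(H_sF)\qquad\text{whenever $F$ depends only on the path after time $s>0$.}
\end{equation}
The kernel equals $\mu_x(e^{-\int_0^TV})$. If we replace $\int_0^T$ by $\int_\eps^T$, the fundamental theorem of calculus expands the exponential into functionals covered by \eqref{rule}. The resulting Hessians converge locally uniformly as $\eps\to0$, and this is the theorem. The argument needs no Schauder estimate and no prior differentiability of $p^{h,V}$. The rule comes from the Hessian formula for $P^h_t$, which we prove with an elementary martingale criterion, Lemma \ref{criterion}, in place of C1(c). The singular drift of the bridge is dealt with by Minkowski's inequality.

Several ingredients are borrowed, although we include their proofs. The local martingales of Lemma \ref{local} appear in \cite{APT03,Tho19}. The use of It\^o's isometry in Proposition \ref{heat} follows \cite{EL94,Li16}, and Lemma \ref{girsanov} follows \cite{LT16}. Subtracting $V(x)$ is done in \cite{Li16}; together with the truncation of a time integral it is a classical device for volume potentials \cite[Chapter 1]{Fri64}. Lemma \ref{criterion} adapts the cut-off argument familiar from Yau's $L^2$ Liouville theorem \cite{Yau76}.

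Notation is fixed in \S\ref{s-prelim} and the theorem is stated in \S\ref{s-main}. We treat the heat semigroup in \S\ref{s-heat} and prove the theorem in \S\ref{s-pole}. Two by-products are recorded in \S\ref{s-gauss}.

\section{Preliminaries}\label{s-prelim}

\subsection{Damped and doubly damped parallel translation}

Let $\Rc(v,w)=\nabla^2_{v,w}-\nabla^2_{w,v}$ be the curvature tensor and $\{e_i\}$ an orthonormal basis of the tangent space. Set $A=-\frac12\Ric^\sharp+\nabla\nabla h$, let $\rho^h$ be the least eigenvalue of $\Ric-2\Hess h$, and define
\begin{equation}\label{theta}
\Theta^h(v,w)=(\nabla_vA)w+\frac12\sum_i(\nabla_{e_i}\Rc)(e_i,v)w+\Rc(\nabla h,v)w .
\end{equation}
The contracted Bianchi identity
$$\sum_i\la(\nabla_{e_i}\Rc)(e_i,v)w,z\ra=(\nabla_z\Ric)(w,v)-(\nabla_w\Ric)(z,v)$$
shows that this is the tensor $\Theta^h$ of \cite{Li16}.

We write $(x_s)$ for the coordinate process on path space, $(\F_s)$ for its filtration, and $\PP_x$ for the law of the diffusion with generator $L$ started at $x$. Let $\ptr_s$ be parallel translation along the path and $D=\ptr_s\,d\,\ptr_s^{-1}$. Define $B$ by $\circ\,dx_s=\ptr_s\circ dB_s+\nabla h\,ds$ and $B_0=0$. Under $\PP_x$ it is a Brownian motion in $T_xM$.

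All our formulas are bilinear in two vectors $v_1,v_2\in T_xM$, which we take to be of unit length. The damped and doubly damped translations solve the It\^o equations
\begin{equation}\label{W}
\begin{aligned}
DW_s&=AW_s\,ds,& W_0&=\mathrm{id},\\
DW^{(2)}_s&=AW^{(2)}_s\,ds+\Theta^h(W_sv_2,W_sv_1)\,ds+\Rc(\ptr_sdB_s,W_sv_2)W_sv_1,& W^{(2)}_0&=0 .
\end{aligned}
\end{equation}
If $\rho^h\ge-K$, then $\la Av,v\ra\le\frac K2|v|^2$ and so $|W_s|\le e^{Ks/2}$. The weights are $H_t=N_t+Q_t$, where
$$N_t=\frac4{t^2}\int_{t/2}^t\la W_sv_1,\ptr_sdB_s\ra\int_0^{t/2}\la W_sv_2,\ptr_sdB_s\ra,\qquad
Q_t=\frac2t\int_0^{t/2}\la W^{(2)}_s,\ptr_sdB_s\ra .$$

\subsection{The semi-classical bridge}

Fix $T>0$. Except in Proposition \ref{FK}, $y_0$ is a pole, meaning that $\exp_{y_0}$ is a diffeomorphism. Let $r=d(\cdot,y_0)$ and let $J$ be the Jacobian determinant of $\exp_{y_0}$, viewed as a function on $M$. Put
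$$k_t=(2\pi t)^{-n/2}e^{-r^2/2t}J^{-1/2},\qquad \kappa_t=e^{h(y_0)-h}k_t,$$
$$\Phi^h=\tfrac12J^{1/2}\Delta J^{-1/2}-\tfrac12|\nabla h|^2-\tfrac12\Delta h,\qquad
\beta_s=\exp\int_0^s\Phi^h(x_t)\,dt .$$
The semi-classical bridge is the diffusion on $[0,T)$ with generator
$$\tilde L_s=\tfrac12\Delta+\nabla\log k_{T-s}=L+\nabla\log\kappa_{T-s}.$$
Its law, when started at $x$, is denoted by $\tilde\PP_x$. Under $\tilde\PP_x$ we keep the definitions of $B,W,W^{(2)},H$ given above. Thus, for a Brownian motion $\hat B$,
\begin{equation}\label{drift}
\ptr_sdB_s=\ptr_sd\hat B_s+b_s\,ds,\qquad
b_s=\nabla\log\kappa_{T-s}(x_s)=-\Big(\nabla h+\tfrac12\nabla\log J+\frac{r\nabla r}{T-s}\Big)(x_s).
\end{equation}

\subsection{Facts from analysis}

We use the following standard properties of heat kernels; see \cite{Fri64,Gri09}. The kernel $p_t^h(x,y)$ is smooth for $t>0$, and $P_t^hf$ is smooth on $[0,\infty)\times M$ when $f\in C_c^\infty$. The kernel $p^{h,V}_t(x,y)$ is continuous for $t>0$, and the Feynman--Kac formula holds.

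Taylor's formula along geodesics gives, for $g\in C^2(M)$,
\begin{equation}\label{taylor}
|dg|(x)\le2\sup_{B(x,1)}|g|+\sup_{B(x,1)}|\nabla dg| .
\end{equation}
Consequently, if $g_j\in C^2$ and both $g_j$ and $\nabla dg_j$ converge locally uniformly, then $\lim g_j$ is $C^2$ with Hessian $\lim\nabla dg_j$.

\section{Main result}\label{s-main}

\subsection{Geometric conditions}

Let $K,c,\delta_1,\delta_2$ be non-negative constants with $\delta_1T<\frac12$ and $\delta_2T^2<\frac12$. We assume
\begin{itemize}
\item[\underline{\bf A}.] $\rho^h\ge-K$,\quad $|\Rc|+|\Theta^h|\le ce^{cr}$,\quad $|\nabla\log J|+|\nabla h|\le ce^{\delta_1r^2}$;
\item[\underline{\bf B}.] $\Phi^h\le c+\delta_2r^2$.
\end{itemize}
Condition C4 of \cite{Li16} has three parts. Parts (a) and (b) are \underline{\bf A} and \underline{\bf B} with sufficiently small exponents, the smallness depending on $T$. Part (c) is C1(c), which we do not assume.

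\subsection{The Hessian formula}

Set $\V_{s,T}=(V(x_s)-V(x_0))\exp\big(-\int_s^T(V(x_t)-V(x_0))\,dt\big)$, where $x_0$ is the initial point of the path.

\begin{theorem}\label{main}
Assume \underline{\bf A} and \underline{\bf B}, and let $V$ be bounded and locally H\"older continuous. Then $p_T^{h,V}(\cdot,y_0)$ is $C^2$, and for all $x\in M$ and $v_1,v_2\in T_xM$,
\begin{equation}\label{formula}
\begin{aligned}
&e^{h(x)-h(y_0)+V(x)T}\,\frac{\nabla d\,p_T^{h,V}(\cdot,y_0)(v_1,v_2)}{k_T(x)}\\
&\qquad=\tilde\E_x\big[\beta_T(N_T+Q_T)\big]-\int_0^T\tilde\E_x\big[\beta_T\V_{s,T}(N_s+Q_s)\big]\,ds .
\end{aligned}
\end{equation}
The expectations and the integral converge absolutely.
\end{theorem}

\begin{remark}
This is \cite[Theorem 8.6]{Li16}. Under $\tilde\PP_x$ our processes are those marked there with a tilde. In particular our $B$ is the integrator $\tilde B$ used in the proofs of \cite[\S8]{Li16}. We have corrected three misprints.
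\begin{itemize}
\item[(i)] The initial value of $W^{(2)}$ is $0$ and not $v_2$, as C1(c) requires at time $0$.
\item[(ii)] The coefficient of $\Theta^h$ in \eqref{W} is $1$ and not $\frac12$. This is what \eqref{commute} below requires, and it agrees with \cite{Tho19}.
\item[(iii)] The time integral in \eqref{formula} has a minus sign, as in Duhamel's formula for $L-V$.
\end{itemize}
\end{remark}

\section{Hessian formula for the heat semigroup}\label{s-heat}

In this section we assume \underline{\bf A}. Let $\tau_R$ be the first time at which $r(x_s)\ge R$, and let $\|\cdot\|_p$ denote the $L^p$ norm for the probability measure in use. Constants $c_n$ depend only on $n$.

\subsection{Moment estimates}

The first lemma serves for both measures, with $b=0$ and $\hat B=B$ in the case of $\PP_x$.

\begin{lemma}\label{moments}
Suppose that $\ptr_sdB_s=\ptr_sd\hat B_s+b_s\,ds$ on $[0,t]$, where $\hat B$ is a Brownian motion. Put
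$$a_1=\int_0^t\big\|\,|\Theta^h|(x_s)+|\Rc|(x_s)|b_s|\,\big\|_4\,ds,\qquad
a_2^2=\int_0^t\big\|\,|\Rc|(x_s)\big\|_4^2\,ds .$$
Then $\sup_{s\le t}\|W_s^{(2)}\|_4\le c_ne^{Kt}(a_1+a_2)$.
\end{lemma}

\begin{proof}
The process $Y_s=e^{-Ks/2}\ptr_s^{-1}W_s^{(2)}$ satisfies $dY=A'Y\,ds+\xi\,ds+\sigma\,d\hat B$, where $\la A'Y,Y\ra\le0$ and
$$|\xi|\le c_ne^{Kt/2}\big(|\Theta^h|+|\Rc||b|\big),\qquad |\sigma|\le c_ne^{Kt/2}|\Rc| .$$
By It\^o's formula the drift of $|Y|^4$ is at most $4|Y|^3|\xi|+6|Y|^2|\sigma|^2$. Stop $Y$ when $|Y|$ reaches $j$, and let $y<\infty$ be the supremum over $s\le t$ of the $L^4$ norms of the stopped process. H\"older's inequality gives
$$y^4\le4y^3\int_0^t\|\xi_s\|_4\,ds+6y^2\int_0^t\|\sigma_s\|_4^2\,ds .$$
Hence $y\le c_ne^{Kt/2}(a_1+a_2)$. Let $j\to\infty$ and use Fatou's lemma.
\end{proof}

Along geodesics from $y_0$, Bochner's formula gives
$$\partial_r(2Lr)=-|\nabla dr|^2-(\Ric-2\Hess h)(\nabla r,\nabla r)\le K .$$
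Integrating outwards from a small sphere, inside which $Lr^2$ is bounded, we find $C_0>0$ with
\begin{equation}\label{radial}
Lr^2\le C_0(1+r^2).
\end{equation}
Put $\lambda_s=e^{-(C_0+2)s}$ and $U=\exp(\lambda_s(1+r^2))$. By \eqref{radial} and $|\nabla r^2|^2=4r^2$ we have $(\partial_s+L)U\le0$. So $U(s,x_s)$ is a supermartingale, the diffusion does not explode, and
\begin{equation}\label{tail}
\sup_{s\le T}\E_x\exp\big(\lambda_Tr^2(x_s)\big)\le\exp\big(1+r^2(x)\big).
\end{equation}
Since $|\Rc|+|\Theta^h|\le ce^{cr}$, Lemma \ref{moments} now yields
\begin{equation}\label{L2}
\sup_{s\le T}\E_x|W^{(2)}_s|^2<\infty .
\end{equation}

\subsection{A martingale criterion}

\begin{lemma}\label{criterion}
Let $(m_s)_{s\le t}$ be a continuous local martingale under $\PP_x$ such that $\sup_{s\le t\wedge\tau_R}|m_s|\in L^2$ for every $R$. If $\E_xm_t^2+\E_x\int_0^tm_s^2\,ds<\infty$, then $m$ is an $L^2$ martingale.
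\end{lemma}

\begin{proof}
Let $R>1+r(x)$ and $\chi_s=1-r^2(x_s)/R^2$. Up to time $\tau_R$ we have $0\le\chi\le1$ and $d\la\chi\ra\le4\,ds$, and by \eqref{radial} the drift of $\chi^2$ is at least $-4C_0$. Also $|4\chi m\,d\la\chi,m\ra|\le\frac12\chi^2d\la m\ra+8m^2d\la\chi\ra$. Therefore, modulo local martingales,
$$d(\chi^2m^2)=\chi^2d\la m\ra+4\chi m\,d\la\chi,m\ra+m^2d(\chi^2)\ge\tfrac12\chi^2d\la m\ra-(32+4C_0)\,m^2ds .$$
Localise and take expectations; the hypothesis on the supremum allows the localisation to be removed. As $\chi$ vanishes at $\tau_R$, we obtain
$$\frac12\,\E_x\int_0^{t\wedge\tau_R}\chi_s^2\,d\la m\ra_s\le\E_xm_t^2+(32+4C_0)\,\E_x\int_0^tm_s^2\,ds .$$
Letting $R\to\infty$ gives $\E_x\la m\ra_t<\infty$.
\end{proof}

\subsection{The Hessian of $P_t^hf$}

\begin{lemma}\label{local}
Let $u$ be a smooth solution of $(\partial_s+L)u=0$ on $[0,t]\times M$. With $u$ and its derivatives evaluated at $(s,x_s)$, the processes
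$$m^{(0)}_s=u,\qquad m^{(1)}_s=du(W_sv_1),\qquad m^{(2)}_s=\nabla du(W_sv_2,W_sv_1)+du(W^{(2)}_s)$$
are local martingales under $\PP_x$. Moreover
$$dm^{(0)}_s=du(\ptr_sdB_s),\qquad dm^{(1)}_s=\nabla du(\ptr_sdB_s,W_sv_1).$$
\end{lemma}

\begin{proof}
Let $\mathbf L=\frac12\tr\nabla^2+\nabla_{\nabla h}$ act on tensors. Bochner's formula reads
\begin{equation}\label{bochner}
dLu=\mathbf L\,du+du\circ A .
\end{equation}
With It\^o's formula this gives the claims on $m^{(0)}$ and $m^{(1)}$. For a one-form $\omega$, the Ricci identity gives
\begin{align*}
(\nabla_v\tr\nabla^2\omega)(w)&=(\tr\nabla^2\nabla\omega)(v,w)-\nabla\omega(\Ric^\sharp v,w)\\
&\qquad+\sum_i\Big(2\nabla\omega(e_i,\Rc(e_i,v)w)+\omega\big((\nabla_{e_i}\Rc)(e_i,v)w\big)\Big),\\
(\nabla_v(\nabla_{\nabla h}\omega))(w)&=(\nabla_{\nabla h}\nabla\omega)(v,w)+\nabla\omega(\nabla_v\nabla h,w)+\omega(\Rc(\nabla h,v)w).
\end{align*}
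Differentiating \eqref{bochner} and recalling \eqref{theta}, we get
\begin{equation}\label{commute}
\begin{aligned}
\nabla dLu(v,w)={}&(\mathbf L\nabla du)(v,w)+\nabla du(Av,w)+\nabla du(v,Aw)\\
&+\sum_i\nabla du(e_i,\Rc(e_i,v)w)+du(\Theta^h(v,w)).
\end{aligned}
\end{equation}
Apply It\^o's formula to $m^{(2)}$, using \eqref{W}. The covariation of $du$ with $W^{(2)}$ produces the sum in \eqref{commute}, with $v=W_sv_2$ and $w=W_sv_1$. By \eqref{bochner} and \eqref{commute} the whole drift is therefore
$$\nabla d(\partial_su+Lu)(W_sv_2,W_sv_1)+d(\partial_su+Lu)(W_s^{(2)})=0.\qedhere$$
\end{proof}

\begin{proposition}\label{heat}
If $f$ is a bounded Borel function with compact support and $0<t\le T$, then
$$\nabla dP_t^hf(v_1,v_2)=\E_x[f(x_t)H_t].$$
\end{proposition}

\begin{proof}
The kernel $p_t^h$ is smooth and $H_t$ is integrable, so both sides integrate $f$ against signed Radon measures. We may thus assume $f\in C_c^\infty$. Take $u(s,\cdot)=P^h_{t-s}f$ in Lemma \ref{local}. Up to time $\tau_R$ the equations \eqref{W} are linear with bounded coefficients, so each $m^{(i)}$ satisfies the first hypothesis of Lemma \ref{criterion}.

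Since $m^{(0)}$ is bounded, $\E_x\int_0^t|du|^2ds=\E_x\la m^{(0)}\ra_t<\infty$. Also $W$ and $m^{(1)}_t=df(W_tv_1)$ are bounded. So $m^{(1)}$ is an $L^2$ martingale by Lemma \ref{criterion}. This has two consequences. First, $|dP_t^hf|\le e^{Kt/2}|df|_\infty$ for every initial point and every $t$, so that $du$ is bounded. Second,
$$\E_x\int_0^t|\nabla du(\cdot,W_sv_1)|^2ds=\E_x\la m^{(1)}\ra_t<\infty .$$
Together with \eqref{L2}, these show that Lemma \ref{criterion} applies to $m^{(2)}$, which is therefore a martingale too.

Now $f(x_t)=m_t^{(0)}$, and It\^o's isometry gives
$$\E_x\Big[f(x_t)\int_{t/2}^t\la W_sv_1,\ptr_sdB_s\ra\Bigm|\F_{t/2}\Big]
=\E_x\Big[\int_{t/2}^tm_s^{(1)}ds\Bigm|\F_{t/2}\Big]=\frac t2\,m^{(1)}_{t/2}.$$
Two more applications of the isometry give
\begin{align*}
\E_x[f(x_t)N_t]&=\frac2t\,\E_x\Big[m^{(1)}_{t/2}\int_0^{t/2}\la W_sv_2,\ptr_sdB_s\ra\Big]
=\frac2t\,\E_x\int_0^{t/2}\nabla du(W_sv_2,W_sv_1)\,ds,\\
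\E_x[f(x_t)Q_t]&=\frac2t\,\E_x\int_0^{t/2}du(W_s^{(2)})\,ds .
\end{align*}
The sum is $\frac2t\int_0^{t/2}\E_xm_s^{(2)}ds=m_0^{(2)}=\nabla dP_t^hf(v_1,v_2)$.
\end{proof}

\section{Manifolds with a pole and semi-classical bridges}\label{s-pole}

We now assume \underline{\bf A} and \underline{\bf B}. From $\Delta r=\frac{n-1}r+\partial_r\log J$ one computes, for a radial function $g$,
$$L\big(e^{-h}J^{-1/2}g\big)=e^{-h}J^{-1/2}\Big(\frac12g''+\frac{n-1}{2r}g'+\Phi^hg\Big),
\qquad \tilde L_sr^2=n-\frac{2r^2}{T-s}.$$
The first identity, applied to the Gaussian, gives
\begin{equation}\label{kappa}
\partial_t\kappa_t=L\kappa_t-\Phi^h\kappa_t .
\end{equation}
The second says that $r^2(x_s)$ solves the equation of the squared $n$-dimensional Bessel bridge under $\tilde\PP_x$. So $r(x_\cdot)$ has the law of the modulus of a Brownian bridge in $\mathbb R^n$, run for time $T$ from a point of modulus $r(x)$ to $0$. In particular the semi-classical bridge does not explode, and it extends continuously by $x_T=y_0$.

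\subsection{Basic estimates}

Here norms refer to $\tilde\PP_x$, and $C$ denotes constants that are uniform for $x$ in a given compact set. At time $s$ the Euclidean bridge is Gaussian, with mean of modulus $(1-s/T)\,r(x)$ and variance $s(T-s)/T\le T/4$ in each coordinate. Hence
\begin{equation}\label{bessel}
\sup_{s\le T}\tilde\E_xe^{\lambda r^2(x_s)}\le C\quad\Big(\lambda<\frac2T\Big),\qquad
\Big\|\frac{r(x_s)}{T-s}\Big\|_p\le\frac{r(x)}T+\frac{c_{n,p}}{\sqrt{T-s}} .
\end{equation}

\begin{lemma}\label{basic}
The weights $H_t$ are almost surely defined and continuous on $(0,T]$. For each compact set of initial points there is $\alpha>0$ such that, for $0<t\le T$,
$$\text{\rm(i)}\ \ \Big\|\sup_{s\le T}\beta_s\Big\|_4\le C,\qquad
\text{\rm(ii)}\ \ \|H_t\|_2\le\frac Ct,\qquad
\text{\rm(iii)}\ \ \|V(x_t)-V(x)\|_4\le Ct^{\alpha/2}.$$
\end{lemma}

\begin{proof}
(i) By \underline{\bf B} and Jensen's inequality, $\sup_s\beta_s^4\le\frac{e^{4cT}}T\int_0^Te^{4\delta_2Tr^2(x_s)}ds$. Since $4\delta_2T<2/T$, we may use \eqref{bessel}.

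(ii) Choose $p>4$ with $p\delta_1<2/T$. By \underline{\bf A} and \eqref{bessel}, $(|\nabla h|+|\nabla\log J|)(x_s)$ is bounded in $L^p$, and $(|\Rc|+|\Theta^h|)(x_s)$ is bounded in every $L^q$. By \eqref{drift} and \eqref{bessel}, $\int_0^T\|b_s\|_p\,ds\le C$. So $B$ is a semimartingale on the closed interval $[0,T]$, which gives the first assertion of the lemma. By Lemma \ref{moments} and H\"older's inequality,
$$\Lambda:=1+\sup_{s\le T}\big\|\nabla(h+\tfrac12\log J)(x_s)\big\|_4+\sup_{s\le T/2}\|W_s^{(2)}\|_4\le C .$$
Put $\gamma_t=t^{-1/2}+r(x)/T+\Lambda$, and let $I$ be $[0,t/2]$ or $[t/2,t]$. Since $\int_I(T-s)^{-1/2}ds\le2|I|^{1/2}$, we have $\frac2t\int_I\|b_s\|_4\,ds\le c_n\gamma_t$. Split $dB$ as in \eqref{drift}. The Burkholder--Davis--Gundy inequality for the first part, and Minkowski's inequality for the second, give
$$\Big\|\frac2t\int_I\la W_sv_i,\ptr_sdB_s\ra\Big\|_4\le c_ne^{KT/2}\gamma_t,\qquad \|Q_t\|_2\le c_n\Lambda\gamma_t .$$
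Therefore
\begin{equation}\label{Hbound}
\|H_t\|_2\le c_ne^{KT}\gamma_t^2\le C/t .
\end{equation}

(iii) We may assume $t\le T/2$. Let $\eta=\theta(d^2(x,\cdot))$, where $\theta$ is smooth and non-decreasing, equals the identity near $0$, and is constant beyond a value smaller than the squared injectivity radius on the compact set. Then $\tilde L_s\eta\le C$ for $s\le T/2$, so $\tilde\E_x\eta(x_t)\le Ct$. As $V$ is bounded and locally H\"older, $|V-V(x)|^4\le C\eta^{2\alpha}$ for some $\alpha\in(0,\frac12]$. Jensen's inequality completes the proof.
\end{proof}

\subsection{Hessian formula in terms of the bridge}

Define finite measures on path space by
$$\mu_x(F)=\kappa_T(x)\,\tilde\E_x[\beta_TF].$$

\begin{lemma}\label{girsanov}
For $s<T$ the measures $\PP_x$ and $\tilde\PP_x$ are equivalent on $\F_s$, and for $\F_s$-measurable $G\ge0$,
\begin{equation}\label{change}
\E_x[G\,\kappa_{T-s}(x_s)]=\kappa_T(x)\,\tilde\E_x[G\beta_s].
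\end{equation}
Moreover $p_T^{h,V}(x,y_0)=\mu_x\big(e^{-\int_0^TV(x_t)dt}\big)$.
\end{lemma}

\begin{proof}
By \eqref{kappa}, under $\PP_x$ the process $\kappa_{T-s}(x_s)/(\kappa_T(x)\beta_s)$ is the stochastic exponential of $\int\la b_s,\ptr_sdB_s\ra$, with $b_s=\nabla\log\kappa_{T-s}(x_s)$. Girsanov's theorem gives \eqref{change} on $\{s<\tau_R\}$. Neither diffusion explodes, so we may let $R\to\infty$.

Take $G=\phi(x_s)e^{-\int_0^sV}$, where $\phi\ge0$ is continuous with compact support and $\phi(y_0)=1$. Then
$$\int_Mp_s^{h,V}(x,z)\phi(z)\kappa_{T-s}(z)\,dz=\kappa_T(x)\,\tilde\E_x\big[\beta_s\phi(x_s)e^{-\int_0^sV}\big].$$
Let $s\uparrow T$. In normal coordinates at $y_0$, the measure $\kappa_{T-s}\,dz$ is $e^{h(y_0)-h}J^{1/2}$ times the centred Gaussian measure of variance $T-s$. So the left side tends to $p_T^{h,V}(x,y_0)$. The right side converges by Lemma \ref{basic}(i) and dominated convergence.
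\end{proof}

By the equivalence, $H_s$ is the same random variable for both measures when $s<T$. We can now prove the rule \eqref{rule}.

\begin{lemma}\label{key}
Let $0<s<T$ and let $F$ be a bounded measurable function of $(x_t)_{s\le t\le T}$. Then $x\mapsto\mu_x(F)$ is $C^2$, and its Hessian at $(v_1,v_2)$ is $\mu_x(H_sF)$.
\end{lemma}

\begin{proof}
By the Markov property, $\tilde\E_x[\beta_TF\,|\,\F_s]=\beta_s\,q(x_s)$ for a Borel function $q$ that does not depend on $x$. Lemma \ref{basic}(i), applied to the bridge of duration $T-s$, shows that $q$ is locally bounded. So $f_j=\kappa_{T-s}\,q\,\1_{\{r\le j\}}$ is bounded with compact support. By \eqref{change} and Proposition \ref{heat},
$$P_s^hf_j(x)=\mu_x\big(F\1_{\{r(x_s)\le j\}}\big),\qquad
\nabla dP_s^hf_j(v_1,v_2)=\mu_x\big(H_sF\1_{\{r(x_s)\le j\}}\big).$$
By \eqref{bessel}, $\tilde\PP_x(r(x_s)>j)\to0$ locally uniformly in $x$. By Lemma \ref{basic} and H\"older's inequality, both right sides then converge locally uniformly as $j\to\infty$. The claim follows from \eqref{taylor}.
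\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{key} with $F=1$ shows that the Hessian of $\mu_\cdot(1)$ is $\mu_x(H_s)$ for every $s<T$. As $s\uparrow T$, the variables $\beta_TH_s$ converge almost surely and are bounded in $L^{4/3}$. So this Hessian also equals $\mu_x(H_T)$.

Now switch the potential on at time $\eps\in(0,T)$, setting
$$g_\eps(x)=\mu_x\big(e^{-\int_\eps^TV(x_t)dt}\big).$$
By Lemmas \ref{girsanov} and \ref{basic}(i), $g_\eps\to p_T^{h,V}(\cdot,y_0)$ locally uniformly as $\eps\to0$. For every constant $a$ and every path,
$$e^{a(T-\eps)}e^{-\int_\eps^TV(x_t)dt}=1-\int_\eps^TF^a_s\,ds,\qquad
F^a_s:=(V(x_s)-a)\,e^{-\int_s^T(V(x_t)-a)dt}.$$
Lemma \ref{key} applies to $F_s^a$. The function $\mu_\cdot(F_s^a)$ and its Hessian are locally bounded, uniformly in $s\in[\eps,T)$, and by \eqref{taylor} so is its gradient. We may therefore differentiate under the integral sign. Thus $g_\eps\in C^2$ and
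$$e^{a(T-\eps)}\,\nabla dg_\eps(v_1,v_2)=\mu_x(H_T)-\int_\eps^T\mu_x(H_sF_s^a)\,ds .$$
This holds for all $x$ and all $a$. At the point $x$ we choose $a=V(x)$, and get
\begin{equation}\label{approx}
\nabla dg_\eps(v_1,v_2)=e^{-V(x)(T-\eps)}\Big(\mu_x(H_T)-\int_\eps^T\mu_x(H_s\V_{s,T})\,ds\Big).
\end{equation}
By Lemma \ref{basic}, uniformly for $x$ in a compact set and for unit vectors $v_1,v_2$,
$$\mu_x\big(|H_s\V_{s,T}|\big)\le C\,\|\beta_T\|_4\,\|H_s\|_2\,\|V(x_s)-V(x)\|_4\le Cs^{\alpha/2-1}.$$
This is integrable at $s=0$, so \eqref{approx} converges locally uniformly as $\eps\to0$. By \eqref{taylor}, $p_T^{h,V}(\cdot,y_0)$ is $C^2$ and its Hessian is the right side of \eqref{approx} with $\eps=0$. This is \eqref{formula}.
\end{proof}

\section{Exact Gaussian bounds and a Feynman--Kac formula}\label{s-gauss}

Theorem \ref{main} with $V=0$, the Cauchy--Schwarz inequality and \eqref{Hbound} give a bound of the type in \cite[\S9]{Li16}.

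\begin{corollary}
Under \underline{\bf A} and \underline{\bf B}, with $\Lambda$ as in the proof of Lemma \ref{basic},
$$\big|\nabla dp_T^h(\cdot,y_0)\big|(x)\le c_ne^{KT}e^{h(y_0)-h(x)}k_T(x)\,\|\beta_T\|_2\Big(\frac1T+\frac{r^2(x)}{T^2}+\Lambda^2\Big).$$
\end{corollary}

The same argument gives the second order Feynman--Kac formula \cite[Theorem 6.4]{Li16}, which needs no pole. We read its condition C1(b) as locally uniform in the initial point. Again C1(c) is not assumed.

\begin{proposition}\label{FK}
Let $M$ be any complete manifold with $\rho^h\ge-K$, and suppose that $\sup_{s\le T}\E_x|W_s^{(2)}|^2$ is bounded, locally uniformly in $x$, over unit vectors $v_1,v_2$. Let $V$ be bounded and locally H\"older continuous, and $f$ bounded and Borel. Then $P_T^{h,V}f$ is $C^2$ and
$$e^{V(x)T}\,\nabla dP_T^{h,V}f(v_1,v_2)=\E_x[f(x_T)H_T]-\int_0^T\E_x[f(x_T)\V_{s,T}H_s]\,ds .$$
\end{proposition}

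\begin{proof}
Let $r$ be the distance from any fixed point. Then \eqref{radial} holds off the cut locus, by the same proof. By Kendall's theorem \cite{Ken87}, with the drift added by a local Girsanov transform, It\^o's formula for $r^2(x_s)$ holds with $Lr^2$ evaluated off the cut locus, up to an additional non-increasing process. That process has the favourable sign in the proofs of \eqref{tail} and Lemma \ref{criterion}. Since \eqref{L2} is now a hypothesis, Proposition \ref{heat} holds.

Redefine $\mu_x(F)=\E_x[f(x_T)F]$. Parts (ii) and (iii) of Lemma \ref{basic} hold under $\PP_x$, by the same proofs with $b=0$; the bound on $Q_t$ then needs only second moments of $W^{(2)}$. Lemma \ref{key} holds for $0<s\le T$, by the Markov property and the same truncation, using \eqref{tail}. The proof of Theorem \ref{main} now applies with $P_T^{h,V}f$ in place of the kernel.
\end{proof}

\subsection*{Summary}
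Both Hessian formulas for $L-V$ follow from the rule \eqref{rule} once the potential is switched on at a positive time. The rule needs only a lower bound on $\Ric-2\Hess h$ and moment bounds, and the growth conditions \underline{\bf A} and \underline{\bf B} supply these on a manifold with a pole.

\end{document}
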